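\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\bn}{\mathbf n}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dn}{\underline\partial_{\mathbf n}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A_{\kappa,M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp quantitative Hopf lemmas]{Sharp quantitative Hopf lemmas for elliptic integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

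\begin{abstract}
We consider subsolutions of $-Av+c(x)v=0$ in a bounded domain $D\subset\R^d$, where $A$ is a uniformly elliptic Waldenfels operator with measurable coefficients and $c\ge0$. If $D$ is of class $C^2$, we prove that at a boundary point of non-negative maximum
$\underline\partial_{\mathbf n}u\ge a\big(\int_D\min\{c,1\}dx\big)^pu$,
where $a>0$ depends only on $D$ and on numerical bounds for $A$. We find the smallest possible $p$, in every dimension and for every value of the ellipticity ratio. It is the maximum of an interior exponent, which solves an algebraic equation, and a boundary exponent, which comes from jumps to $\partial D$. If $c$ is integrated over a compact subset, the interior exponent is the optimal one, and an interior Dini condition on $D$ suffices. When $\inf c>0$ we show that ellipticity is not needed, and we compute the best constant in that setting.
\end{abstract}
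\maketitle

\section{Introduction}

The Hopf lemma says that a non-constant subsolution of a uniformly elliptic equation has a positive outward derivative at a boundary point of non-negative maximum. We ask how small this derivative can be for an operator of the Waldenfels type, $A=L+S$, where
\begin{equation}\label{A}
\begin{split}
Lu(x)&=\tfrac12\Tr\big(\bQ(x)\nabla^2u(x)\big)+b(x)\cdot\nabla u(x),\\
Su(x)&=\int_{\R^d}\Big(u(x+y)-u(x)-\frac{y\cdot\nabla u(x)}{1+|y|^2}\Big)N(x,dy).
\end{split}
\end{equation}
The symmetric matrix $\bQ\ge0$ and the vector $b$ are bounded and Borel measurable, and the Borel kernel $N$ satisfies $N_*:=\sup_x\int\min\{1,|y|^2\}N(x,dy)<\infty$. Let $\cS(D):=\bigcup_{x\in D}(x+\supp N(x,\cdot))$.

Suppose that $-Au+cu\le0$ in a bounded domain $D$, and that $u\not\equiv0$ attains its maximum over $\bar D\cup\cS(D)$ at $\hat x\in\partial D$. Klimsiak and Komorowski \cite[Theorems 1.1 and 3.5]{KK}, extending a result of \cite{KB} for differential operators, proved the \emph{quantitative Hopf lemma}
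\begin{equation}\label{old}
\dn u(\hat x)>a\,u(\hat x).
\end{equation}
They assume that $L$ is uniformly elliptic, $D$ satisfies the uniform interior ball condition, $c$ is bounded and $\underline c:=\inf_Dc>0$. Their constant depends only on $D$ and on numerical bounds for the coefficients. If $c\ge0$ is merely non-trivial, their constant depends on the Green function of the particular operator, and no uniformity is claimed, see \cite[Theorem 3.6 and Remark 3.7]{KK}.

We show that the constant is uniform in that case as well, and we find its exact order in terms of the integral of $c$. For $\ka>0$ define $p_0>1$ and $p_1$ by
\begin{equation}\label{p}
\sum_{j=1}^d\binom dj\frac{(\ka/d)^j}{jp_0-1}=1,\qquad p_1:=\max\{p_0,\,2+2\ka\}.
\end{equation}
Our main result is the following. Precise statements are Theorems \ref{thmA}, \ref{thmB} and \ref{thmOpt}.

\begin{theorem}\label{main}
Suppose that $\bQ\ge\gamma I$ and $\Tr\bQ+N_*\le(d+\ka)\gamma$ in $D$ for some $\gamma>0$. Let $c\ge0$ be any Borel function, and let $u,\hat x$ be as above, with $u(\hat x)\ge0$.
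\begin{enumerate}
\item[1)] If $D$ is of class $C^2$, then
\[
\dn u(\hat x)\ge a\Big(\int_D\min\{c,1\}\,dx\Big)^{p_1}u(\hat x).
\]
\item[2)] If $D$ satisfies a uniform interior Dini condition and $V\Subset D$, then
\[
\dn u(\hat x)\ge a\Big(\int_V\min\{c,1\}\,dx\Big)^{p_0}u(\hat x).
\]
\end{enumerate}
Here $a>0$ depends only on $D,\gamma,\ka,\|b\|_\infty$, and on $V$ in part 2). Neither exponent can be lowered, for any $d\ge1$, $\ka>0$ and any $C^2$ domain.
\end{theorem}

Part 2) contains \eqref{old}, see Remark \ref{rem}. We have $p_0=1+\ka$ if $d=1$, and
\[
p_0=\tfrac1{16}(2+\ka)\big(6+\ka+\sqrt{\ka^2+12\ka+4}\big)\quad\text{if }d=2 .
\]
In general $p_0\to1$ as $\ka\to0$, and $p_0\sim d^{-1}(\ka/d)^d$ as $\ka\to\infty$. So for $d\ge2$ there are two regimes. For small $\ka$ the least effective potentials live in a thin layer along $\partial D$. For large $\ka$ they live on finely laminated sets inside $D$.

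Theorem \ref{main} follows from an inequality of the Morel--Oswald type with optimal exponents, Theorem \ref{thmMO}. We also return to the case $\underline c>0$. There the estimate needs no ellipticity, and Theorem \ref{thmC} gives the best constant for possibly degenerate operators.

Let us compare these results with the literature. For the Laplacian, the Morel--Oswald inequality bounds a non-negative superharmonic function from below by a weighted $L^1$ norm of its Laplacian, see \cite{BC}; operators in divergence form are treated in \cite{SS}. The versions for Waldenfels operators in \cite{KK,KK2} involve weights or constants that depend on the operator. For differential operators in non-divergence form, uniform interior bounds with a small exponent go back to Krylov, Evans \cite{Ev} and Lin \cite{Lin}. Sirakov \cite{Si} proved such a bound up to the boundary, and noted that the optimal exponent was unknown. When $N=0$, his result gives part 1) with an unspecified power. Yu \cite{Yu} proved an interior bound, again with an unspecified power, for a class of operators of order less than two. The Dini condition is the natural one for the Hopf lemma already for the Laplacian, see \cite{Saf,AN}.

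Two recent papers find sharp exponents in neighbouring problems for differential operators. Nascimento and Teixeira \cite{NT} settle the planar conjecture of \cite{ASS} on the interior integrability of the Hessian of supersolutions. Chen, Trudinger and Wang \cite{CTW} find the sharp range in the Aleksandrov--Bakelman--Pucci estimate. Our examples use jumps, and we make no claim that \eqref{p} is optimal among differential operators.

Our proofs are analytic. The basic tool is the sliding of paraboloids combined with the area formula, as in \cite{Ca,Sav,Mo,NT}. Integration of the resulting inequality against a power of the opening is also used in \cite{CTW}, as are laminates governed by a birth and death chain. The realization of laminates by smooth functions comes from \cite{MS}. The main additional difficulty is the boundary exponent. To obtain it we apply the area formula a second time, to the paraboloids that touch both the graph of the function and $\partial D$. We combine this with a concavity estimate through a matrix inequality, Lemma \ref{matrix}.

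Section \ref{sec2} contains the definitions and Section \ref{sec3} the statements. Auxiliary results are collected in Section \ref{sec4}, and the theorems are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
Throughout, $D\subset\R^d$, $d\ge1$, is bounded, open and connected. We put $\delta(x):=\operatorname{dist}(x,D^c)$ and $D_r:=\{\delta>r\}$. The notation $V\Subset D$ means that $V$ is open, non-empty and $\bar V\subset D$. The Lebesgue measure of $E$ is $|E|$, and $\boldsymbol\delta_y$ is the unit mass at $y$. For $g\ge0$ and $p>1$ let
\[
[g]_{p,V}:=\sup_{t>0}t\,\big|\{x\in V:g(x)>t\}\big|^{p}
\]
be the weak $L^{1/p}$ quasi-norm. Integrating the distribution function over $(0,1)$ gives
\begin{equation}\label{weak}
\Big(\int_Vg\wedge1\,dx\Big)^p\le\Big(\frac p{p-1}\Big)^p[g]_{p,V}.
\end{equation}

Let $\cW(D):=\bigcup_{m>d}W^{2,m}_{\rm loc}(D)\subset C^1(D)$. We use the following facts, see \cite[Section 6.2]{EG} and \cite{MM}. A continuous map $\Xi\in W^{1,m}_{\rm loc}(U;\R^d)$, with $U\subset\R^d$ open and $m>d$, is differentiable a.e., maps null sets to null sets, and satisfies the area formula. In particular
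\begin{equation}\label{area}
\int_{\Xi(E)}g\le\int_Eg(\Xi)\,|\Jac\Xi|
\end{equation}
for Borel $E\subset U$ and $g\ge0$. The same is true for maps into a $d$-dimensional $C^1$ submanifold of a Euclidean space. Functions in $\cW(D)$ have a second order Taylor expansion at a.e.\ point.

\subsection{The class of operators}
Fix $\ka>0$ and $M\ge d+\ka$. Let $\gamma(x)$ be the smallest eigenvalue of $\bQ(x)$. We write $A\in\cA$ if for all $x\in D$
\begin{itemize}
\item[A1)] $\gamma(x)\ge1/M$ and $\Tr\bQ(x)+|b(x)|+\int(1\wedge|y|^2)N(x,dy)\le M$,
\item[A2)] $\Tr\bQ(x)+\int_{|y|\le1/M}|y|^2N(x,dy)\le(d+\ka)\gamma(x)$.
\end{itemize}
The class grows with $M$. The operators of Theorem \ref{main} belong to it for $M$ depending only on $d,\gamma,\ka,\|b\|_\infty$. So does every operator considered in \cite{KK}, for some $\ka$ and $M$.

\subsection{Subsolutions and normal derivatives}
Let $c:D\to[0,\infty)$ be Borel. As in \cite{KK}, a \emph{subsolution} is a function $u\in\cW(D)\cap C_b(\R^d)$ such that $-Au+cu\le0$ a.e.\ in $D$. We call $\hat x\in\partial D$ a \emph{maximum point} of $u$ if
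\[
u(\hat x)=\max_{\bar D\cup\cS(D)}u\ge0 .
\]

\begin{definition}[Interior Dini condition]
Let $\omega\in C[0,\infty)\cap C^1(0,\infty)$ be concave, increasing and unbounded, with $\omega(0)=0$ and $\int_0^1\omega(s)s^{-1}ds<\infty$. A unit vector $\bn$ is an \emph{outward normal} at $\hat x\in\partial D$ if
\[
\big\{x:(\hat x-x)\cdot\bn>|x-\hat x|\,\omega(|x-\hat x|)\big\}\subset D .
\]
We then put $\dn u(\hat x):=\liminf_{h\to0+}h^{-1}(u(\hat x)-u(\hat x-h\bn))$. The domain satisfies the \emph{uniform interior Dini condition} if, for a fixed $\omega$, every boundary point has an outward normal. We regard $\omega$ as part of the data of $D$.
\end{definition}

The choice $\omega(s)=s/(2r)$ gives the uniform interior ball condition with radius $r$.

\section{Quantitative Hopf lemmas}\label{sec3}

\subsection{Arbitrary non-negative potentials}

\begin{theorem}[Quantitative Hopf lemma I]\label{thmA}
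Let $D$ be of class $C^2$. There is $a=a(\ka,M,D)>0$ such that for every $A\in\cA$, every $c\ge0$ and every subsolution $u$ with a maximum point $\hat x$,
\[
u(\hat x)-u(x)\ge a\Big(\int_Dc\wedge1\,dy\Big)^{p_1}u(\hat x)\,\delta(x),\qquad x\in D .
\]
\end{theorem}

\begin{theorem}[Quantitative Hopf lemma II]\label{thmB}
Let $D$ satisfy the uniform interior Dini condition, and let $V\Subset D$. There is $a=a(\ka,M,D,V)>0$ such that for $A,c,u,\hat x$ as above and every outward normal $\bn$ at $\hat x$,
\[
\dn u(\hat x)\ge a\Big(\int_Vc\wedge1\,dy\Big)^{p_0}u(\hat x).
\]
\end{theorem}

Both theorems are proved in Section \ref{pfAB}. The next result, proved in Section \ref{pfOpt}, shows that they are sharp up to the value of $a$.

\begin{theorem}[Optimality]\label{thmOpt}
Let $D$ be of class $C^2$. Let either $V\Subset D$ and $p=p_0$, or $V=D$ and $p=p_1$. There are $\hat x\in\partial D$ and $C$ with the following property. For every sufficiently small $m>0$ one can find a Borel set $E\subset V$ with $|E|=m$, an operator $A=\frac12\Delta+S$ with $N_*\le\ka$, and a subsolution $u$ for $c=1_E$, such that
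\[
\max_{\R^d}u=u(\hat x)=1,\qquad\dn u(\hat x)\le Cm^p .
\]
\end{theorem}

These operators belong to $\cA$ for every $M\ge d+\ka$.

\subsection{An inequality of the Morel--Oswald type}

\begin{theorem}\label{thmMO}
Let $D$ be of class $C^2$, $V\Subset D$ and $A\in\cA$. Suppose that $w\in\cW(D)\cap C_b(\R^d)$ is non-negative on $D\cup\cS(D)$, and that $f:=Mw-Aw\ge0$ a.e.\ in $D$. Then
\[
\big[f+w+|\nabla^2w|\big]_{p_1,D}\le C\inf_D\frac w\delta,\qquad
\big[f+w+|\nabla^2w|\big]_{p_0,V}\le C'\inf_D\frac w\delta,
\]
where $C=C(\ka,M,D)$ and $C'=C'(\ka,M,D,V)$.
\end{theorem}

The proof is in Section \ref{pfMO}. The theorem includes a weak Harnack inequality that is uniform over $\cA$. The exponents are optimal for the term $f$, by Theorem \ref{thmOpt} and the argument of Section \ref{pfAB}.

\subsection{The best constant for potentials bounded below}
Here $A$ is any operator \eqref{A}; we do not assume A1) or A2). For $r>0$ let
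\[
b_r(x):=b(x)+\int y\Big(1_{\{|y|\le2r\}}-\frac1{1+|y|^2}\Big)N(x,dy).
\]
This is the drift of $A$ when exactly the jumps of length at most $2r$ are compensated.

\begin{theorem}[Quantitative Hopf lemma III]\label{thmC}
Let $u$ be a subsolution with a maximum point $\hat x$. Let $B=B(\hat x-r\bn,r)\subset D$, where $|\bn|=1$. Suppose that $\underline c,\Lambda>0$ and that in $B$
\begin{equation}\label{Lambda}
c\ge\underline c,\qquad\Tr\bQ+2r|b_r|+\int\big(|y|^2\wedge4r^2\big)N(\cdot,dy)\le\Lambda .
\end{equation}
Then, with $\sigma:=\underline c/\Lambda$,
\begin{equation}\label{best}
\dn u(\hat x)\ge\Big(\sigma\int_0^re^{-\sigma s^2/2}ds+\frac{\sigma r\,e^{-\sigma r^2/2}}{1+\sigma r^2}\Big)u(\hat x).
\end{equation}
For all $d,r,\underline c,\Lambda$ there are $A$ and $u$ satisfying these hypotheses with $D=B$ and $u(\hat x)=1$, for which equality holds.
\end{theorem}

The proof is in Section \ref{pfC}.

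\section{Some auxiliary results}\label{sec4}

From now on $C$ denotes positive constants depending only on $\ka,M,D$, and on $V$ where it appears. We put
\[
k:=1+\ka,\qquad q:=2(d+\ka)+1 .
\]

\subsection{An extremal inequality}
If $v:\R^d\to\R$ is differentiable at $x$, let
\[
\Theta_v(x):=\inf\big\{t\ge0:\ v(x+y)\ge v(x)+y\cdot\nabla v(x)-\tfrac t2|y|^2\text{ for all }y\in\R^d\big\},
\]
with $\inf\emptyset=\infty$. This function is lower semicontinuous on any open set where $v$ is $C^1$. At points of second order differentiability $\nabla^2v\ge-\Theta_vI$.

\begin{lemma}\label{reduce}
Let $A,w,f$ be as in Theorem \ref{thmMO}, with no regularity assumed of $D$. Put $\Theta:=\Theta_{w1_D}$. There is $C_0=C_0(d,\ka,M)$ such that a.e.\ in $D$
\begin{equation}\label{ext}
\Delta w\le\ka\Theta+C_0(w+|\nabla w|),
\end{equation}
and $f+|\nabla^2w|\le C(\Theta+w+|\nabla w|)$.
\end{lemma}

\begin{proof}
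Consider a point of second order differentiability with $\Theta<\infty$. Since $\nabla^2w+\Theta I\ge0$,
\[
\Tr(\bQ\nabla^2w)\ge\gamma(\Delta w+d\Theta)-\Theta\Tr\bQ .
\]
We have $w\ge w1_D\ge0$ on $\cS(D)$, and $N(x,\{|y|>1/M\})\le M^3$. Hence
\[
2Sw\ge-\Theta\int_{|y|\le1/M}|y|^2N(x,dy)-C(w+|\nabla w|).
\]
Adding these inequalities and using A2) we get $2f+\gamma(\Delta w-\ka\Theta)\le C(w+|\nabla w|)$. Both claims follow, because $f\ge0$, $\nabla^2w\ge-\Theta I$ and $1/M\le\gamma\le M$.
\end{proof}

We call $w:\R^d\to[0,\infty)$ \emph{admissible} if it vanishes off $D$, belongs to $\cW(D)$, and satisfies \eqref{ext} a.e.\ in $D$ with $\Theta=\Theta_w$. Such a function is lower semicontinuous on $\R^d$. Its positive multiples are admissible. So is $w+\eta1_D$ for $\eta>0$, because $\Theta_w\le\Theta_{w+\eta1_D}$ in $D$.

\subsection{Comparison with barriers}
The first lemma is a form of Bony's maximum principle \cite{Bo}.

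\begin{lemma}\label{bony}
Let $v$ be lower semicontinuous on $\R^d$, with a global minimum at $x_0$, and of class $\cW$ near $x_0$. Outside any given null set there are points $x_n\to x_0$ with $\Theta_v(x_n)\to0$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and a small $\rho>0$. For $|z-x_0|<\rho$ let $x$ minimize $v+\frac\tau2|\cdot-z|^2$. Then $|x-z|\le|x_0-z|$, $\Theta_v(x)\le\tau$ and $z=x+\nabla v(x)/\tau$. Thus the image of $\{\Theta_v\le\tau\}\cap B(x_0,2\rho)$ under $x\mapsto x+\nabla v(x)/\tau$ contains a ball. By \eqref{area} this set is not null.
\end{proof}

\begin{lemma}\label{comp}
Let $w$ be admissible, $U\subset D$ open and $\phi\in C(\R^d)\cap C^2(U)$. Suppose that $\phi\le w$ off $U$, and that for some $\vartheta\in C(U)$
\begin{equation}\label{bar}
\Theta_\phi\le\vartheta,\qquad\Delta\phi>\ka\vartheta+C_0(\phi+|\nabla\phi|)\quad\text{in }U .
\end{equation}
Then $\phi\le w$ on $\R^d$.
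\end{lemma}

\begin{proof}
Otherwise $w-\phi$ has a negative global minimum at some $x_0\in U$. Lemma \ref{bony} gives points $x_n\to x_0$ at which \eqref{ext} holds, $\Theta_w\le\vartheta+o(1)$ and $\Delta w\ge\Delta\phi-o(1)$. Since $\nabla w(x_0)=\nabla\phi(x_0)$ and $w(x_0)<\phi(x_0)$, the limit contradicts \eqref{bar}.
\end{proof}

\begin{lemma}\label{parab}
Let $D$ be of class $C^2$ and $w$ admissible. If $t,s>0$ and $t(s^2-|\cdot-z|^2)\le w$ on $\R^d$, then $ts^q\le C\inf_Dw/\delta$.
\end{lemma}

\begin{proof}
For a ball $B=B(z,r)\subset D$ let $m(B):=\inf_Bw/(r^2-|\cdot-z|^2)$. Fix $r_0\le1$ such that $(q-1)/r_0>C_0(6q+4)$. We claim that for balls $B'\subset B\subset D$ of radii $s\le r\le r_0$,
\begin{equation}\label{doub}
m(B)\le m(B')\le C(r/s)^qm(B).
\end{equation}
The first inequality holds for all radii, since the difference of the two paraboloids is affine and non-negative on $\partial B'$. For the second we may assume that the balls are internally tangent; otherwise we insert a ball tangent to both. So let $B'=B(se_d,s)$ and $B=B(re_d,r)$.

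Put $\zeta:=2x_d/|x|^2$. Let $g$ vanish on $(-\infty,1/r]$, equal $\zeta^q-r^{1-q}\zeta$ on $[1/r,2/s]$, and continue along its tangent on $[2/s,\infty)$. It is convex, and
\[
(q-1)r^{1-q}(\zeta-1/r)\le g(\zeta)\le q(2/s)^{q-1}\zeta^+ .
\]
The function $\phi:=|x|^2g(\zeta)$, with $\phi(0):=0$, is continuous. Let $U:=\{1/r<\zeta<2/s\}\subset B$. At a point of $U$, replacing $g$ by its tangent line gives a paraboloid that touches $\phi$ from below on $\R^d$. It equals $2g'x_d-\frac\vartheta2|x|^2$, where $g'$ and $\vartheta:=2(\zeta g'-g)=2(q-1)\zeta^q$ are evaluated at that point. Since $|\nabla\zeta|=2/|x|^2$ and $|x|\le2/\zeta$, we have in $U$
\[
\Delta\phi-\ka\vartheta=\frac{4g''}{|x|^2}-(d+\ka)\vartheta\ge(q-1)\zeta^q,\qquad
\phi+|\nabla\phi|\le(6q+4)\zeta^{q-1}.
\]
So \eqref{bar} holds. Where $\zeta\ge2/s$ we have $w\ge m(B')|x|^2s\zeta/2\ge\eta\phi$, with $\eta:=m(B')(s/2)^q/q$. At the other points off $U$ we have $\phi=0$. By Lemma \ref{comp},
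\[
w\ge\eta\phi\ge\eta(q-1)r^{-q}\big(r^2-|x-re_d|^2\big),
\]
which proves \eqref{doub}.

As $D$ is $C^2$, we can fix $r\le r_0$ such that each ball in $D$ of radius at most $r$ lies in a ball of radius $r$ contained in $D$. The centres of the latter balls lie in a compact connected subset of $D$. So any two of them are joined by a chain of boundedly many overlapping balls of a fixed radius. By \eqref{doub}, the values of $m$ on all balls of radius $r$ in $D$ are comparable.

The hypothesis of the lemma forces $B(z,s)\subset D$ and $m(B(z,s))\ge t$. Hence $ts^q\le Cm(B)$ for every ball $B\subset D$ of radius $r$. Given $x\in D$, choose such a ball containing $B(x,\delta(x)\wedge r)$. Then $w(x)\ge m(B)\,r\,(\delta(x)\wedge r)$, and the lemma follows.
\end{proof}

The next barrier is of the Kamynin--Khimchenko type, see the survey \cite{AN}.

\begin{lemma}\label{dini}
Let $D$ satisfy the uniform interior Dini condition. There are $\rho,a>0$, depending only on $\ka,M,D$, such that $D_\rho\ne\emptyset$ and
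\[
\liminf_{h\to0+}h^{-1}w(\hat x-h\bn)\ge a\inf_{D_\rho}w
\]
for every admissible $w$, every $\hat x\in\partial D$ and every outward normal $\bn$ at $\hat x$.
\end{lemma}

\begin{proof}
Let $\hat x=0$ and $\bn=-e_d$. Choose $K$, and then $r\le1$, so that
\[
\big(K-8(d+\ka)\big)\omega(1)>C_0\big(4+8\omega(1)\big),\qquad K\int_0^r\frac{\omega(s)}sds\le1 .
\]
Define $g\in C^1(\R)$ by $g(0)=0$, $g'(0)=1$ and $g''(s)=K\omega(s)s^{-1}1_{(0,r)}(s)$. Then $1\le g'\le2$, and by the concavity of $\omega$,
\[
\phi(x):=g(x_d)-8\int_0^{|x|}\omega(s)\,ds\le2x_d^+-4|x|\omega(|x|).
\]
So $U:=\{\phi>0,\ |x|<r\}$ and the compact set $\{\phi\ge0,\ |x|\ge r\}$ lie in $\{x_d>|x|\omega(|x|)\}\subset D$. The compact set therefore lies in $D_\rho$, for a small $\rho$ independent of $\hat x$ and $\bn$.

The function $g$ is convex, and $\int_0^{|x|}\omega$ is a concave function of $|x|^2$. Hence $\Theta_\phi\le\vartheta:=8\omega(|x|)/|x|$ in $U$. Since $\omega(s)/s$ is non-increasing, in $U$
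\[
\Delta\phi-\ka\vartheta\ge g''(x_d)-(d+\ka)\vartheta\ge\big(K-8(d+\ka)\big)\omega(1)>C_0(\phi+|\nabla\phi|).
\]
Lemma \ref{comp} gives $w\ge(\inf_{D_\rho}w)\,\phi/\max\phi$. Finally, $\phi(he_d)/h\to1$ as $h\to0+$.
\end{proof}

\subsection{A matrix inequality}
Let $p>1$, $\eps:=1/p$ and
\[
\lambda:=k\ka\Big(\frac1{p-1}+\frac1{2p-1}\Big).
\]
For a symmetric matrix $X\ge-I$ with eigenvalues $x_1\le\dots\le x_d$ put
\begin{align*}
F(X)&:=\eps\int_0^1\big(\det(I+sX)-1\big)^+s^{-1-\eps}ds,\\
G(X)&:=\Big[\Big(\frac1{p-1}+\frac\lambda k\Big)(1+x_d)-\lambda\Big]^+\prod_{i<d}(1+x_i).
\end{align*}
Both functions are Lipschitz on bounded sets.

\begin{lemma}\label{matrix}
Let $X\ge-I$ and $\Tr X\le\ka$. If $p\ge p_0$, then $F(X)\le1$. If $p\ge p_1$, then $F(X)+G(X)\le1$.
\end{lemma}

\begin{proof}
Note that $\eps\int_0^1s^{j-1-\eps}ds=1/(jp-1)$ for $j\ge1$. The first claim follows from $\det(I+sX)\le(1+s\ka/d)^d$ and \eqref{p}.

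For the second claim we may therefore assume that $G(X)>0$. Let $y:=\sum_{i<d}x_i$. Then $-1\le x_d\le\ka-y$, and $\prod_{i<d}(1+sx_i)\le e^{sy}$ for $0\le s\le1$. Using $(1-sy)e^{sy}\le1$ twice, and then $ye^{sy}\le ye^y$, we get
\begin{equation}\label{det}
\det(I+sX)\le(1+s\ka-sy)e^{sy}\le1+s\ka e^{sy}\le1+s\ka+s^2\ka ye^y .
\end{equation}
The right hand side is at least $1$, so
\[
F(X)\le\frac\ka{p-1}+\frac{\ka ye^y}{2p-1}.
\]
The bracket in $G$ is positive and $1+x_d\le k-y$. Hence, by \eqref{det} with $s=1$,
\[
G(X)\le\Big(\frac{k-y}{p-1}-\frac\lambda ky\Big)e^y\le\frac{k+\ka ye^y}{p-1}-\frac\lambda kye^y .
\]
In the sum the terms with $ye^y$ cancel, by the choice of $\lambda$. Thus $F+G\le(1+2\ka)/(p-1)\le1$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\subsection{Proof of Theorem \ref{thmMO}}\label{pfMO}
By Lemma \ref{reduce}, and since $\inf_V\delta>0$, it suffices to prove the following.

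\begin{proposition}
Let $D$ be of class $C^2$ and $w$ admissible. Let $(p,\beta)$ be either $(p_0,2q)$ or $(p_1,0)$, and let $d\mu=\delta^\beta dx$ on $D$. Then
\[
\sup_{t>0}t\,\mu\big(\Theta_w+w+|\nabla w|>t\big)^p\le C\inf_Dw/\delta .
\]
\end{proposition}

\begin{proof}
It is enough to prove this for $w+\eta1_D$ and let $\eta\to0$. So we assume that $\inf_Dw>0$ and, by homogeneity, that $\inf_Dw/\delta=1$. Put
\[
\eps:=1/p,\qquad\alpha:=1/(2q),\qquad\theta:=\max\{\Theta_w,1\}.
\]
By Lemma \ref{parab},
\begin{equation}\label{rad}
\tfrac t2\big(s^2-|\cdot-z|^2\big)\le w\ \text{ on }\R^d\quad\text{implies}\quad s\le Ct^{-2\alpha}.
\end{equation}
If $\theta(x)<\infty$, the paraboloid of opening $\theta=\theta(x)$ that touches $w$ at $x$ has $\frac\theta2s^2=w(x)+|\nabla w(x)|^2/(2\theta)$. Hence
\begin{equation}\label{grad}
w+|\nabla w|\le C\theta^{1-2\alpha}.
\end{equation}
It therefore suffices to show that $Y(T):=T^\eps\mu(\theta>T)\le C$ for $T\ge1$.

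Put $X:=\nabla^2w/\theta$. By \eqref{ext} and \eqref{grad}, a.e.\ on $\{\theta<\infty\}$,
\begin{equation}\label{X}
X\ge-I,\qquad\Tr X\le\ka+C\theta^{-\alpha}.
\end{equation}
In particular $|X|\le C$.

\medskip\noindent\emph{Step 1. Paraboloids with a given vertex.}
For $t\ge1$ let
\[
Z_t:=\big\{z\in D:\ \tfrac t2\big(\delta(z)^2-|\cdot-z|^2\big)\le w\text{ on }\R^d\big\}.
\]
By \eqref{rad}, $\delta\le Ct^{-2\alpha}$ on $Z_t$. If $z\in D\setminus Z_t$, the minimum of $w+\frac t2|\cdot-z|^2$ is less than $\frac t2\delta(z)^2$, so it is attained at some $x\in D$. There $\theta(x)\le t$ and $z=x+\nabla w(x)/t$. By \eqref{area},
\[
\mu(D)-\mu(Z_t)\le\int_{\{\theta\le t\}}\delta\Big(x+\frac{\nabla w}t\Big)^\beta\det\Big(I+\frac\theta tX\Big)dx .
\]
For $\beta=0$ the weight is $1$. For $\beta=2q=1/\alpha$, estimate \eqref{grad} gives on $\{\theta\le t\}$
\[
\delta\Big(x+\frac{\nabla w}t\Big)^\beta-\delta^\beta\le\frac Ct\,\theta^{1-2\alpha}(\delta+\theta^{-\alpha})^{\beta-1}
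\le\frac Ct\,\theta^{1-\alpha}(\delta+\theta^{-\alpha})^{\beta}\le\frac Ct\big(\theta^{1-\alpha}\delta^\beta+1\big).
\]
In both cases
\[
\mu(\theta>t)\le\mu(Z_t)+\int_{\{\theta\le t\}}\Big[\Big(\det\Big(I+\frac\theta tX\Big)-1\Big)^++\frac{C\theta^{1-\alpha}}t\Big]d\mu+\frac Ct .
\]
Multiply by $\eps t^{\eps-1}$ and integrate over $[1,T]$. The left hand side becomes $\int((\theta\wedge T)^\eps-1)d\mu$. On the right we use Fubini's theorem, the substitution $s=\theta/t$, and $\eps<1$. We obtain
\begin{equation}\label{step1}
Y(T)\le C+J(T)+\int_{\{\theta\le T\}}\theta^\eps\big(F(X)-1+C\theta^{-\alpha}\big)d\mu,
\end{equation}
where $J(T):=\int_1^T\eps t^{\eps-1}\mu(Z_t)\,dt$.

If $\beta=2q$, then $\mu(Z_t)\le Ct^{-2}$ and $J(T)\le C$. In Steps 2 and 3 we take $(p,\beta)=(p_1,0)$ and prove that
\begin{equation}\label{J}
J(T)\le C+\int_{\{\theta\le T\}}\theta^\eps\big(G(X)+C\theta^{-\alpha}\big)dx .
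\end{equation}

\medskip\noindent\emph{Step 2. Paraboloids attached to the boundary.}
Let $\nu=\nu(\xi)$ be the inner unit normal at $\xi\in\partial D$. Fix $r>0$ such that $\bar B(\xi+r\nu,r)\subset D\cup\{\xi\}$ for all $\xi$, and such that the principal curvatures are at most $1/(2r)$ in absolute value. Writing $y:=x-\xi$, define
\[
P_{t,\xi,\varphi}(x):=\varphi\,y\cdot\nu-\frac t2|y|^2,\qquad
\Phi(t,\xi):=\inf_{x:\,y\cdot\nu>0}\frac{w(x)+\frac t2|y|^2}{y\cdot\nu}.
\]
With $h=\varphi/t$ we have $P_{t,\xi,\varphi}=\frac t2(h^2-|\cdot-\xi-h\nu|^2)$. The number $\Phi(t,\xi)$ is the largest $\varphi\ge0$ for which $P_{t,\xi,\varphi}\le w$. The function $\Phi$ is upper semicontinuous, and it is concave and non-decreasing in $t$.

By \eqref{rad}, $\Phi/t\le Ct^{-2\alpha}$. Fix $t_0\ge1$ such that $Ct_0^{-2\alpha}\le r/2$ for the constant in \eqref{rad}. We may assume that $T>t_0$. For $t\ge t_0$, each $z\in Z_t$ has the form $\xi+\delta(z)\nu$ with $\delta(z)\le\Phi(t,\xi)/t$. Integration in normal coordinates gives
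\begin{equation}\label{Z}
|Z_t|\le(1+Ct^{-2\alpha})\,t^{-1}\int_{\partial D}\Phi(t,\xi)\,d\xi .
\end{equation}
Here $d\xi$ is the surface measure, or the counting measure if $d=1$.

For $a<1$, integration by parts yields
\begin{equation}\label{ibp}
\int_{t_0}^Tt^{a-2}\Phi\,dt\le\frac1{1-a}\Big(C+\int_{t_0}^Tt^{a-1}\Phi_t\,dt\Big).
\end{equation}
The one-sided derivative $\Phi_t$ is non-negative and non-increasing, and $\Phi_t(t_0)\le\Phi(t_0)/t_0\le C$. The singular part of its derivative is non-positive. So, with $\Phi_{tt}$ denoting its a.e.\ derivative,
\begin{equation}\label{conc}
0\le T^\eps\Phi_t(T)\le C+\int_{t_0}^Tt^{\eps-1}\big(\eps\Phi_t+t\Phi_{tt}\big)dt .
\end{equation}
Use \eqref{Z}, then \eqref{ibp} with $a=\eps$ and $a=\eps-2\alpha$, and add $2\lambda$ times \eqref{conc}. Since $\eps/(1-\eps)=1/(p-1)$ and $2\eps\le1/k$, we get
\begin{equation}\label{H}
\begin{gathered}
J(T)\le C+\int_{\partial D}\int_{t_0}^TH^+(t,\xi)\,dt\,d\xi,\\
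H:=t^{\eps-1}\Big[\Big(\frac1{p-1}+\frac\lambda k+Ct^{-2\alpha}\Big)\Phi_t+2\lambda t\,\Phi_{tt}\Big].
\end{gathered}
\end{equation}
We set $H=0$ on the null set where $\Phi_{tt}$ does not exist.

\medskip\noindent\emph{Step 3. Change of variables to the contact points.}
Let $t\in[t_0,T]$ and $\xi\in\partial D$. Put $R(x):=|y|^2/(2y\cdot\nu)$. This is the radius of the sphere through $x$ that is tangent to $\partial D$ at $\xi$. Thus
\begin{equation}\label{R}
|R\nu-y|=R,\qquad y\cdot\nu\le2R,\qquad\nabla R=\frac{y-R\nu}{y\cdot\nu}.
\end{equation}
A minimizing sequence for $\Phi(t,\xi)$ eventually satisfies $R<r$, so it lies in $B(\xi+r\nu,r)$. Along it $y\cdot\nu$ stays away from $0$, because $\inf_Dw>0$. Hence the infimum is attained at some $x\in D$, and $\Phi>0$. We call such an $x$ a \emph{contact point} of $(t,\xi)$.

At a contact point, $P:=P_{t,\xi,\Phi}$ touches $w$ from below. A paraboloid with the same value and gradient at $x$ and a smaller opening is positive at $\xi$, while $w(\xi)=0$. Therefore $\theta(x)=t$.

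Next we show that $(t,\xi)$ is a Sobolev function of the contact point. Consider the $C^1$ map
\[
(x,t,\xi,\varphi)\mapsto\big(x,\ P_{t,\xi,\varphi}(x),\ \nabla P_{t,\xi,\varphi}(x)\big),\qquad y\cdot\nu>0,\quad0<\varphi<tr .
\]
It is injective. Indeed, two paraboloids with the same value and gradient at $x$ differ by a multiple of $|\cdot-x|^2$. Each is non-positive on $D^c$ and vanishes there only at its own point $\xi\ne x$. So the multiple is zero and the parameters agree.

For fixed $x$, put $d\zeta:=d\xi+(\varphi/t)\,d\nu$, which is a tangent vector at $\xi$. The differentials with respect to the parameters are
\[
dP=(y\cdot\nu)\,d\varphi-\tfrac12|y|^2dt+t\,y\cdot d\zeta,\qquad d\nabla P=\nu\,d\varphi-y\,dt+t\,d\zeta .
\]
When $dP=0$, eliminating $d\varphi$ gives
\begin{equation}\label{lin}
d\nabla P=(R\nu-y)\,dt+t\Big(d\zeta-\frac{y\cdot d\zeta}{y\cdot\nu}\,\nu\Big).
\end{equation}
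As a linear map of $(dt,d\zeta)$, this has determinant $\pm Rt^{d-1}$. To see it, take $\nu=e_d$ and observe that $Re_d-y+\sum_{i<d}y_i(e_i-y_ie_d/y_d)=-Re_d$. So our map is a $C^1$ diffeomorphism onto an open set.

Compose its inverse with $x\mapsto(x,w(x),\nabla w(x))$ and keep the components $(t,\xi)$. We get a map $\Xi$ of class $W^{1,m}_{\rm loc}$, $m>d$, on an open subset of $D$. The contact points form the Borel set $E$ on which $\Theta_w(x)=t(x)\in[t_0,T]$. We have $\Xi(E)=[t_0,T]\times\partial D$.

Differentiating the relations $w(x)=P(x)$ and $\nabla w(x)=\nabla P(x)$ gives $dP=0$ and $(\nabla^2w+tI)\,dx=d\nabla P$. By \eqref{lin}, and since $\Phi/t\le Ct^{-2\alpha}$,
\begin{equation}\label{jac}
\frac Rt\,|\Jac\Xi|\le(1+Ct^{-2\alpha})\det(I+X)\quad\text{a.e.\ on }E .
\end{equation}

Now let $x\in E$ be a point of second order differentiability of $w$ such that $\det(I+X)>0$ and $\Phi_{tt}$ exists at $(t,\xi)=\Xi(x)$. Let $\ell>0$ be the largest eigenvalue of $I+X$. Test the infimum defining $\Phi(t+\tau,\xi)$ with $x':=x+\tau(R\nu-y)/(t\ell)$. Using $\nabla^2(w-P)(x)\le t\ell I$ and \eqref{R}, we find
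\begin{align*}
\Phi(t+\tau,\xi)&\le\Phi(t,\xi)+\frac{(w-P)(x')}{(x'-\xi)\cdot\nu}+\tau R(x')\\
&\le\Phi(t,\xi)+\tau R-\frac{\tau^2R^2}{2t\ell\,y\cdot\nu}+o(\tau^2).
\end{align*}
This holds for both signs of $\tau$, and $y\cdot\nu\le2R$. Hence $\Phi_t=R$ and $2t\Phi_{tt}\le-R/\ell$, so that
\[
H(t,\xi)\le t^\eps\,\frac Rt\Big(\frac1{p-1}+\frac\lambda k-\frac\lambda\ell+Ct^{-2\alpha}\Big).
\]
Together with \eqref{jac} and $t=\theta(x)$, this gives
\[
H^+(\Xi)\,|\Jac\Xi|\le\theta^\eps\big(G(X)+C\theta^{-\alpha}\big).
\]
At almost all other points of $E$ the left hand side vanishes. Now \eqref{area} and \eqref{H} give \eqref{J}.

\medskip\noindent\emph{Step 4. Conclusion.}
By \eqref{X}, Lemma \ref{matrix} applies to the matrix $\ka X/(\ka+C\theta^{-\alpha})$. As $F$ and $G$ are Lipschitz on bounded sets, $F(X)\le1+C\theta^{-\alpha}$ if $p=p_0$, and $F(X)+G(X)\le1+C\theta^{-\alpha}$ if $p=p_1$. In both cases \eqref{step1} and the bound on $J(T)$ give
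\[
Y(T)\le C+C\int_{\{\theta\le T\}}\theta^{\eps-\alpha}d\mu\le C+C\int_1^Tt^{-1-\alpha}Y(t)\,dt .
\]
The function $Y$ is locally bounded, so Gronwall's lemma yields $Y\le C$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{pfAB}
The case $u(\hat x)=0$ is trivial, so let $u(\hat x)=1$. Put $w:=1-(u^+)^3$, which belongs to $\cW(D)\cap C_b(\R^d)$. On $\bar D\cup\cS(D)$ we have $0\le w\le1$ and $w\le3(1-u)$. The function $s\mapsto(s^+)^3$ is convex, so
\[
-Aw\ge3(u^+)^2Au\ge3c(1-w).
\]
Therefore $f=Mw-Aw\ge w+c(1-w)\ge c\wedge1$. Theorem \ref{thmA} now follows from Theorem \ref{thmMO} and \eqref{weak}.

For Theorem \ref{thmB}, take $\rho$ from Lemma \ref{dini} and a smooth domain $D'$ with $V\cup D_\rho\Subset D'\Subset D$. Apply Theorem \ref{thmMO} in $D'$, and Lemmas \ref{reduce} and \ref{dini} in $D$. This gives
\begin{equation}\label{last}
[f+w]_{p_0,V}\le C\inf_{D_\rho}w\le C\liminf_{h\to0+}h^{-1}w(\hat x-h\bn).
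\end{equation}
We conclude by \eqref{weak} and $w\le3(1-u)$.\qed

\begin{remark}\label{rem}
Theorem \ref{thmB} gives the strict inequality \eqref{old} when $\underline c>0$ and $u(\hat x)>0$, after halving $a$. That inequality is obvious when $u(\hat x)<0$. Suppose that $u(\hat x)=0$, $u\not\equiv0$ in $D$, and $c$ is bounded. Take $M\ge\sup c$, and let $V$ contain a point where $u<0$. Then \eqref{last} applies to $w=-u$ and gives $\dn u(\hat x)>0$.
\end{remark}

\subsection{Proof of Theorem \ref{thmOpt}}\label{pfOpt}
Let $\hat x$ be a point of $\bar D$ farthest from the origin. Put $w_0(x):=\frac12(|\hat x|^2-|x|^2)^+$, so that $w_0>0$ and $\nabla^2w_0=-I$ in $D$.

For every large $T$ we construct an operator $A=\frac12\Delta+S$ with $N_*\le\ka$, a Borel set $U\subset V$ and a non-negative function $w\in C^2(D)\cap C_b(\R^d)$ such that
\begin{equation}\label{goal}
Aw\le-T1_U\ \text{ in }D,\qquad w\le Cw_0\ \text{ near }\hat x,\qquad|U|\ge T^{-1/p}/C .
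\end{equation}
This suffices. Indeed, take $T=(Cm)^{-p}$, a set $E\subset U$ with $|E|=m$, and $u=1-w/T$. Then $Au\ge1_U\ge1_Eu$ and $\dn u(\hat x)\le C/T$.

We do this first for $p=p_0$ and $V\Subset D$, and then for $p=2k$ and $V=D$. Together these cover $p_1=\max\{p_0,2k\}$.

\subsubsection*{The exponent $p_0$}
We use the following \emph{splitting} of a bounded open set $O$ in the direction $e_i$. Let $a<0<b$ and $\sigma\in(0,1)$. There is $\psi\in C_c^\infty(O)$, with arbitrarily small supremum norm, such that:
\begin{itemize}
\item $\partial_{ii}\psi\le b+\sigma$, and $\partial_{ll}\psi\le\sigma$ for $l\ne i$;
\item $\nabla^2\psi=a\,e_i\otimes e_i$ on an open set of measure at least $(1-\sigma)\frac b{b-a}|O|$;
\item $\nabla^2\psi=b\,e_i\otimes e_i$ on an open set of measure at least $(1-\sigma)\frac{-a}{b-a}|O|$.
\end{itemize}
To get it, take $\psi=\chi(x)K^{-2}g(Kx_i)$ with $K$ large. Here $\chi\in C_c^\infty(O;[0,1])$ equals $1$ on an open set of almost full measure. The function $g$ is smooth and $1$-periodic, $a\le g''\le b$, and $g''$ equals $a$ and $b$ on intervals of lengths close to $\frac b{b-a}$ and $\frac{-a}{b-a}$.

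Put $\bar\ka:=\ka/d$ and $t_j:=T^{j/n}$. The integer $n$, and then $\sigma$, are chosen below. Starting from $w_0$ and $U_0:=V$, we define functions $w_j$ and decreasing open sets $U_j$, $j\le n$, with the following property. The set $U_j$ is a finite disjoint union of open \emph{cells}. On each cell $\nabla^2w_j$ is a constant diagonal matrix, its diagonal entries lie in $\{-t_j,\bar\ka t_{j-1}\}$, and at least one equals $-t_j$.

Given $w_j$, split each cell in the direction $e_1$, so that the first entry becomes $-t_{j+1}$ or $\bar\ka t_j$ on the two resulting open sets. Split these in the direction $e_2$ in the same way, and continue up to $e_d$. Adding all these perturbations to $w_j$ gives $w_{j+1}$. Let $U_{j+1}$ be the union of the final sets on which some entry is $-t_{j+1}$. Each perturbation is made where the Hessian is known exactly, so the errors do not accumulate:
\begin{equation}\label{lap}
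w_{j+1}-w_j\in C_c^\infty(U_j),\qquad\Delta w_{j+1}\le\ka t_j+d\sigma\ \text{ in }U_j .
\end{equation}

Once $w_j$ is built, choose $h_j\in(0,1\wedge\inf_V\delta)$ so that, for all $i$ and all $x\in V$, the quotient
\[
h_j^{-2}\big(w_j(x+h_je_i)+w_j(x-h_je_i)-2w_j(x)\big)
\]
differs from $\partial_{ii}w_j(x)$ by at most $\sigma$. Make the subsequent perturbations so small that $w_n\ge0$ and $\|w_n-w_j\|_\infty\le\sigma h_j^2/4$.

Put $U_{n+1}:=\emptyset$. For $x\in U_j\setminus U_{j+1}$, let $i$ be the first index with $\partial_{ii}w_j(x)=-t_j$, and set
\[
N(x,\cdot):=\frac\ka{2h_j^2}\big(\boldsymbol\delta_{h_je_i}+\boldsymbol\delta_{-h_je_i}\big).
\]
Let $N=0$ off $V$. Then $N_*=\ka$, and $2Sw_n\le-\ka t_j+2\ka\sigma$ on $U_j\setminus U_{j+1}$. On this set $\Delta w_n\le\ka t_j+d\sigma$ if $j<n$, by \eqref{lap}. On $U_n$ we have $\Delta w_n\le\ka T-T$. If $(d+2\ka)\sigma\le1$, it follows that $2Aw_n\le1-T1_{U_n}$ in $D$. Also $2Aw_0\le-1$. So $w:=2(w_n+w_0)$ and $U:=U_n$ satisfy the first two conditions in \eqref{goal}.

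It remains to estimate $|U_n|$. Record a negative entry by $-1$ and a positive one by $\bar\ka$. The splitting proportions define a Markov chain on $\{-1,\bar\ka\}^d$ with independent coordinates, started at $(-1,\dots,-1)$. With $\eta:=T^{1/n}-1$, a coordinate leaves the states $-1$ and $\bar\ka$ with probabilities
\[
\frac\eta{1+\bar\ka+\eta}\quad\text{and}\quad\frac{\bar\ka\eta}{(1+\eta)(1+\bar\ka+\eta)},
\]
respectively. We have $|U_n|\ge(1-\sigma)^{dn}|V|\pi_n$, where $\pi_n$ is the probability of avoiding $(\bar\ka,\dots,\bar\ka)$ for $n$ steps.

The transition matrix is $I+\eta\mathcal G+O(\eta^2)$, where $\mathcal G$ generates the continuous time chain with flip rates $1/(1+\bar\ka)$ and $\bar\ka/(1+\bar\ka)$. Since $n\eta\to\log T$, we get $\pi_n\to\mathbb P(\tau>\log T)$ as $n\to\infty$. Here $\tau$ is the hitting time of $(\bar\ka,\dots,\bar\ka)$ by that chain.

We have $\mathcal Gx_i=-x_i$, so the elementary symmetric polynomials $s_j$ satisfy $\mathcal Gs_j=-js_j$. Let $\eps=1/p_0$ and
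\[
\Psi(x):=\sum_{j=0}^d\frac{s_j(x)}{1-jp_0}=1-\eps\int_0^1\Big(\prod_i(1+sx_i)-1\Big)s^{-1-\eps}ds .
\]
Then $(\mathcal G+\eps)\Psi=\eps\prod_i(1+x_i)$, which vanishes at every state except $(\bar\ka,\dots,\bar\ka)$. At that state $\Psi=0$, by \eqref{p}. Moreover $\Psi(-1,\dots,-1)\ge1$. Optional stopping at $\tau\wedge\log T$ gives
\[
1\le T^\eps\,(\max\Psi)\,\mathbb P(\tau>\log T).
\]
Choosing $n$ large and then $\sigma$ small, we obtain $|U_n|\ge T^{-\eps}/C$.

\subsubsection*{The exponent $2k$}
Let $B_0$ be a small ball centred at a point $\xi_0\in\partial D$, with $\hat x\notin\bar B_0$. In $B_0\cap D$ we may assume that $\delta\le1$ and that $\delta$ is $C^2$ with bounded derivatives. There we let $N$ describe jumps to the nearest boundary point:
\[
N(x,\cdot):=\ka\,\delta(x)^{-2}\,\boldsymbol\delta_{-\delta(x)\nabla\delta(x)}.
\]
Elsewhere let $N=0$. Then $N_*=\ka$. In $B_0\cap D$ we have $2Sw_0=-\ka+O(\delta)$, so $2Aw_0\le-1$ in $D$ if $B_0$ is small enough.

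Let $\chi\in C_c^\infty(B_0)$, and let $v$ be bounded and $C^2$ on $(0,1]$. The function $\chi\delta v(\delta)$ vanishes off $D$, and direct differentiation gives
\begin{equation}\label{prof}
2A\big(\chi\delta v(\delta)\big)=\chi\,(\mathcal Lv)(\delta)+O\big(|v(\delta)|+\delta|v'(\delta)|\big)1_{\supp\chi},
\end{equation}
where $\mathcal Lv(s):=sv''(s)+2kv'(s)$. The implied constant does not depend on $v$.

Choose exponents $2k-1=a_0>a_1>\dots>a_l=1/2$ with gaps at most $1$. Put $\eta:=T^{-1/(2k)}\le1$, $v_j(s):=(s+\eta)^{-a_j}$ for $j\le l$, and $v_{l+1}(s):=1-\sqrt s$. Then
\begin{gather*}
\mathcal Lv_0=-2ka_0\,\eta\,(s+\eta)^{-2k-1},\qquad\mathcal Lv_{l+1}=-(k-\tfrac14)s^{-1/2},\\
\mathcal Lv_j\le-a_j(a_0-a_j)(s+\eta)^{-a_j-1}\quad(1\le j\le l).
\end{gather*}
Hence $|v_j|+s|v_j'|\le-C\mathcal Lv_{j+1}$ on $(0,1]$ for $j\le l$, uniformly in $\eta$. Also $|v_{l+1}|+s|v_{l+1}'|\le C$.

Take $\chi_j\in C_c^\infty(B_0;[0,1])$ with $\chi_0=1$ near $\xi_0$ and $\chi_{j+1}=1$ on $\supp\chi_j$. Set
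\[
w:=\sum_{j=0}^{l+1}K_j\chi_j\,\delta\,v_j(\delta)+K_{l+2}w_0 .
\]
Given $K_0$, choose $K_1,\dots,K_{l+2}$ successively, independently of $\eta$, so that each term absorbs the error in \eqref{prof} produced by the preceding one. Then $2Aw\le K_0\chi_0(\mathcal Lv_0)(\delta)$. For $K_0$ large this gives $Aw\le-\eta^{-2k}1_U=-T1_U$, where $U:=\{\chi_0=1,\ 0<\delta<\eta\}$. Since $|U|\ge\eta/C$, we have \eqref{goal} with $p=2k$.\qed

\subsection{Proof of Theorem \ref{thmC}}\label{pfC}
We may assume that $B=B(0,r)$ and $u(\hat x)=1$. Let $g$ solve
\[
g'=\sigma(sg-1)\ \text{ on }[0,r],\qquad g(r)=\frac{\sigma r}{1+\sigma r^2}.
\]
Then $g(0)$ is the constant in \eqref{best}. We have $g'(r)=-g(r)/r<0$, $g''(r)=0$ and
\[
(e^{-\sigma s^2/2}g'')'=2\sigma e^{-\sigma s^2/2}g' .
\]
So if $g'<0$ on $(s,r]$, then $g''\ge0$ there and $g'(s)\le g'(r)<0$. It follows that $g$ is positive and convex on $[0,r]$, with $g'<0$.

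Put $\phi(x):=sg(s)$, where $s=(r-|x|)^+$. Then $0\le\phi<1$. Also $\phi\in C^2(B)$, because $(sg)'$ vanishes at $s=r$.

Fix $x_0=(r-s_0)e\in B$, where $|e|=1$ and $0<s_0\le r$. Write the tangent line of $g$ at $s_0$ as $t(\ell-s)$. Thus $t=-g'(s_0)$ and $\ell=s_0-g(s_0)/g'(s_0)$. The derivative of $\ell$ in $s_0$ is $gg''/(g')^2\ge0$, so $\ell$ is at most its value $2r$ at $s_0=r$. Let
\[
P(x):=t\big(\ell^2/4-|x-(r-\ell/2)e|^2\big).
\]
Since $r-\ell/2\ge0$, we have
\[
P(x)\le P(|x|e)=t(r-|x|)(\ell-r+|x|)\le\phi(x),
\]
with equality at $x_0$. Moreover $\phi\ge0$, $\phi(x_0)\le tr^2$ and $|\nabla\phi(x_0)|\le2tr$. By \eqref{Lambda},
\[
A\phi(x_0)\ge-\Lambda t=-\underline c\,\big(1-\phi(x_0)\big).
\]

We claim that $v:=1-\phi-u\ge0$ in $B$. Note that $v\ge0$ on $(\bar D\cup\cS(D))\setminus B$. If the claim fails, the lower semicontinuous function $v1_B$ has a negative global minimum at some $x_1\in B$. Near $x_1$ we have $u>0$, and hence $Av\le\underline c\,v$ a.e.

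Take points $x_n\to x_1$ given by Lemma \ref{bony} for $v1_B$, at which this inequality holds and $v$ has a second order expansion. Then $\nabla v(x_n)\to0$. The bound on $\Theta_{v1_B}(x_n)$ controls from below the Hessian and the jumps with $|y|\le1$. For the other jumps, $v(x_n+y)-v(x_n)\ge v(x_1)-v(x_n)\to0$. So $\liminf Av(x_n)\ge0$, a contradiction. Thus $1-u\ge\phi$ in $B$, which gives \eqref{best}.

For equality, take $D=B$, $c=\underline c$, $\bQ=0$ and
\[
N(x,\cdot)=\Lambda s^{-2}\,\boldsymbol\delta_{sx/|x|},\qquad s=r-|x|,\quad x\in B,
\]
with an arbitrary direction at $x=0$. Let $N=0$ off $B$, and choose $b$ so that $b_r=0$; this $b$ is bounded. Then \eqref{Lambda} holds, and
\[
A\phi=\Lambda s^{-2}\big(s(sg)'-sg\big)=\Lambda g'=-\underline c\,(1-\phi)\quad\text{in }B.
\]
So $u=1-\phi$ solves $Au=\underline c\,u$, and $\dn u(\hat x)=g(0)$.\qed

\end{document}
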